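\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[A quasi-periodic Dyson singularity]{A quasi-periodic cocycle with a Dyson singularity at every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a trigonometric polynomial cocycle on the two-torus at which the Lyapunov exponent fails to be weak-H\"older continuous for every ergodic translation. Hence no arithmetic condition on the frequency can replace the gap hypothesis in the weak-H\"older continuity theorem for analytic cocycles. The example belongs to a class of Jacobi cocycles on $\T^d$, $d\geq2$, whose hopping function vanishes on a curved hypersurface. For this class and almost every frequency we find the exact order of the singularity: the integrated density of states behaves like $|\log E|^{-2d/(d-1)+o(1)}$ and the Lyapunov exponent like $|\log E|^{-(d+1)/(d-1)+o(1)}$.
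\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the modulus of continuity of the top Lyapunov exponent (LE) of analytic quasi-periodic cocycles, at points where this exponent is not simple. The translation of the torus is kept fixed and the matrix valued function is perturbed.

Continuity is well understood. It was proved for Schr\"odinger cocycles by J.~Bourgain and S.~Jitomirskaya~\cite{BJ} (one frequency) and by J.~Bourgain~\cite{Bo} (several frequencies). Cocycles that need not be invertible, such as those of Jacobi operators with vanishing hopping terms, are covered by the theorems of A.~Avila, S.~Jitomirskaya and C.~Sadel~\cite{AJS}, P.~Duarte and S.~Klein~\cite{DK} and M.~Powell~\cite{Po}.

The quantitative theory begins with M.~Goldstein and W.~Schlag~\cite{GS}. For Schr\"odinger cocycles with \emph{positive} LE and a Diophantine frequency they obtained H\"older continuity on the circle and weak-H\"older continuity on higher dimensional tori. By~\cite{DK}, for Diophantine frequencies the LE is weak-H\"older near any analytic cocycle, invertible or not, provided there is a \emph{gap} between its first two exponents. Moduli that also involve the frequency are studied in~\cite{Po2}.

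\medskip

Is the gap needed when the frequency is typical, or even badly approximable? The obstructions we know of are arithmetic. Thus A.~Avila, Y.~Last, M.~Shamis and Q.~Zhou~\cite{ALSZ} showed that the log-H\"older bound of W.~Craig and B.~Simon~\cite{CS} for the integrated density of states (IDS) is optimal for the almost Mathieu operator, but their frequencies are very well approximable and form a null set. For random operators, on the other hand, logarithmic singularities at a zero of the LE go back to F.~Dyson~\cite{Dy}; see M.~Kotowski and B.~Vir\'ag~\cite{KV} for a general theorem.

We show that with two or more frequencies the gap is needed, whatever the frequency. Let
\begin{equation}\label{example}
a(x_1,x_2)=\lambda\,(\cos2\pi x_1+\cos2\pi x_2-1),
\end{equation}
where $\lambda>0$ is chosen so that $\int\log|a|=0$, and consider
\begin{equation}\label{cocycle}
A_E(x)=\begin{bmatrix}1-E& a(x)^2\\ -E& a(x)^2\end{bmatrix}.
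\end{equation}
For \emph{every} ergodic translation of $\T^2$, the LE of $A_0$ is zero, while that of $A_{-E}$ is at least a constant times $|\log E|^{-3}$ along a sequence $E\downarrow0$ (Theorem~\ref{thm every}). For almost every translation the power $3$ is exact. This is part of a general law, valid for any number $d\geq 2$ of frequencies (Theorem~\ref{thm typical}). The same singularity of the IDS appears, with no tuning of parameters, at the center of the spectrum of off-diagonal Jacobi operators (Theorem~\ref{thm offdiag}).

\medskip

The mechanism is the following. The function $\log|a|$ is singular along a curved hypersurface, so its Fourier mass is spread over many directions. In dimension $d\geq2$ some of these directions are nearly resonant with the frequency, and the ergodic sums of $\log|a|$ reach the size $n^{(d-1)/2d}$. This scale was found for the indicator functions of convex bodies by D.~Dolgopyat and B.~Fayad~\cite{DF}. The technique of combining the stretched exponential growth of diagonal products with the Thouless formula, in order to exclude moduli of continuity, was used for a random cocycle by P.~Duarte, S.~Klein and M.~Santos~\cite{DKS}. That fluctuations of order $n^\omega$ should produce energies of order $\exp(-n^\omega)$ is a scaling argument of the physics literature, see J.~M.~Luck~\cite{Lu} and F.~Igl\'oi, D.~Karevski and H.~Rieger~\cite{IKR}.

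Our cocycles fail to be invertible on the zero set of $a$. Proposition~\ref{prop other} shows that, within our class, both these zeros and the second frequency are essential. We do not decide the corresponding question for Schr\"odinger cocycles.

\section{Basic concepts}

We write $\T^d=\R^d/\Z^d$, $\ee(t)=e^{2\pi it}$, and $\norm{t}$ for the distance from $t\in\R$ to $\Z$. Measures and norms $\norm{\cdot}_p$ on $\T^d$ refer to Lebesgue measure. A frequency $\alpha\in\T^d$ is \emph{non-resonant} if $k\cdot\alpha\notin\Z$ for all $k\in\Z^d\setminus\{0\}$, that is, if $x\mapsto x+\alpha$ is ergodic. All frequencies below are non-resonant. The letters $c,C$ denote positive constants that may change from line to line.

\subsection*{Quasi-periodic cocycles}
A continuous matrix valued function $A$ on $\T^d$ has iterates
$$A^{(n)}(x)=A(x+(n-1)\alpha)\cdots A(x+\alpha)A(x)$$
and Lyapunov exponent
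$$L(A)=\inf_n\frac1n\int\log\norm{A^{(n)}(x)}\,dx .$$
This number is also the limit of the same sequence, and the limit of $\frac1n\log\norm{A^{(n)}(x)}$ for almost every $x$. The formula shows that $L$ is upper semicontinuous.

\subsection*{Jacobi operators}
Throughout the paper $a\colon\T^d\to\R$ is real analytic and not identically zero. Then $f:=\log|a|$ belongs to $L^p$ for all $p<\infty$. Multiplying $a$ by a constant, we always assume that
\begin{equation}\label{normalization}
\int_{\T^d}f=0 .
\end{equation}
Put $a_n=a(x+n\alpha)$ and consider on $\ell^2(\Z)$ the operator
\begin{equation}\label{operator}
[H_x\psi]_n=-a_n\psi_{n+1}-a_{n-1}\psi_{n-1}+(1+a_{n-1}^2)\,\psi_n .
\end{equation}
It equals $D^*D$, where $[D\psi]_n=\psi_n-a_n\psi_{n+1}$.

Let $D_n$ be the truncation of $D$ to the sites $1,\dots,n$. The matrix $D_n^*D_n$ differs in one entry from the truncation of $H_x$. Hence for almost every $x$ its eigenvalue distribution converges weakly to the density of states measure $dN$, a probability measure with compact support in $[0,\infty)$. The IDS is the distribution function $N(E)=dN((-\infty,E])$.

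The determinants $P_n=\det(D_n^*D_n-E)$ satisfy
$$P_{n+1}=(1+a_n^2-E)P_n-a_n^2P_{n-1},\qquad P_0=P_{-1}=1.$$
With $Q_n=P_n-P_{n-1}$ and $A_E$ as in~\eqref{cocycle}, this recursion reads
\begin{equation}\label{transfer}
\begin{bmatrix}P_n\\ Q_n\end{bmatrix}=A_E^{(n)}(x)\begin{bmatrix}1\\0\end{bmatrix}.
\end{equation}
We write $L(E)=L(A_E)$. The matrix $A_0$ is triangular with diagonal entries $1$ and $a^2$. By~\eqref{normalization} both of its exponents vanish, and in particular $L(0)=0$.

\begin{definition}
Let $Z=\{a=0\}$. A point $z\in Z$ is \emph{non-degenerate} if $\nabla a(z)\neq0$ and the Gaussian curvature $\kappa(z)$ of $Z$ at $z$ is not zero. When $d=2$, we call $Z$ an \emph{oval} if all its points are non-degenerate and $Z$ is the injective projection of one closed convex curve in $\R^2$.
\end{definition}

The zero set of~\eqref{example} is an oval. Indeed, it is a single closed curve inside the square $(-\frac12,\frac12)^2$. With $c_i=\cos 2\pi x_i$, the numerator of its curvature is a multiple of
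$$c_1(1-c_2^2)+c_2(1-c_1^2)=(c_1+c_2)(1-c_1c_2),$$
which does not vanish when $c_1+c_2=1$. In any dimension $d\geq2$, all zeros of $\sum_i\cos2\pi x_i-b$ are non-degenerate when $b$ is slightly smaller than $d$.

\subsection*{Moduli of continuity}
A function $g$ of a real variable is \emph{weak-H\"older} at $0$ if, for some $\theta>0$ and all small $E$,
$$|g(E)-g(0)|\leq C\exp\big(-c\,\big|\log|E|\big|^{\theta}\big).$$
The case $\theta=1$ is H\"older continuity. The function is \emph{$\beta$-log-H\"older} at $0$ if
$$|g(E)-g(0)|\leq C\,\big|\log|E|\big|^{-\beta}.$$
A weak-H\"older function is $\beta$-log-H\"older for every $\beta$. Since $A_E-A_0$ is a constant matrix of norm $\sqrt2\,|E|$, any modulus that fails for $L(E)$ at $0$ also fails for the LE on the space of analytic cocycles at $A_0$.

\section{Main results}

For $d\geq2$ set
$$p_d:=\frac{2d}{d-1}.$$
We will see that $N(0)=0$, so the quantities below are increments of $N$ and $L$ at zero.

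\begin{theorem}\label{thm typical}
Let $d\geq2$. For Lebesgue almost every $\alpha\in\T^d$ the following hold as $E\downarrow0$.
\begin{enumerate}
\item[(a)] If $a$ has at least one non-degenerate zero, then
$$L(-E)\geq|\log E|^{1-p_d-o(1)},$$
and $N$ is not $\beta$-log-H\"older at $0$ for any $\beta>p_d$.
\item[(b)] If $Z\neq\emptyset$ and all zeros of $a$ are non-degenerate, then
$$N(E)=|\log E|^{-p_d+o(1)}\quad\text{and}\quad L(-E)=|\log E|^{1-p_d+o(1)}.$$
\end{enumerate}
\end{theorem}

For $d=2$, the hypothesis of (a) only asks that $Z$ contain an arc which is not straight and on which $\nabla a\neq0$. In the case of an oval there are no exceptional frequencies.

\begin{theorem}\label{thm every}
Let $d=2$ and let $Z$ be an oval, as in~\eqref{example}. Then for every non-resonant $\alpha\in\T^2$,
$$\limsup_{E\downarrow0}|\log E|^3L(-E)>0\quad\text{and}\quad\limsup_{E\downarrow0}|\log E|^4N(E)>0 .$$
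In particular, neither the LE nor the IDS is weak-H\"older at $0$.
\end{theorem}

By Theorem~\ref{thm typical}(b), the powers $3$ and $4$ cannot be lowered. Regarding~\eqref{example} as a function on $\T^d$, we get a counterexample for every ergodic translation in every dimension $d\geq2$.

The singular values of $D$ are, up to a factor $2$, the quasi-particle energies of the quantum Ising chain with couplings $a_n$ in a unit transverse field, and~\eqref{normalization} is the condition for criticality (see~\cite{Lu}). For couplings with one frequency that pass through zero, P.~Crowley, A.~Chandran and C.~Laumann~\cite{CCL} found logarithmic fluctuations and, numerically, a finite dynamical exponent. By Theorem~\ref{thm typical}(b), with two frequencies the number of modes per site below the energy $\ep$ is $|\log\ep|^{-4+o(1)}$, so the dynamical exponent is infinite.

\medskip

Our last result concerns the off-diagonal operator
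\begin{equation}\label{offdiag}
[J_x\psi]_n=a_n\psi_{n+1}+a_{n-1}\psi_{n-1},
\end{equation}
whose IDS we denote by $N_J$. Here~\eqref{normalization} is merely a choice of the unit of energy.

\begin{theorem}\label{thm offdiag}
Let $d\geq2$, let $Z\neq\emptyset$ and let all zeros of $a$ be non-degenerate. Then for almost every $\alpha$,
$$N_J(E)-N_J(0)=|\log E|^{-p_d+o(1)}\qquad\text{as }E\downarrow0 .$$
\end{theorem}

For independent hopping terms the corresponding power is $2$, see~\cite{Dy,KV}. Note that $p_d\to2$ as $d\to\infty$.

\section{A lemma on ergodic sums}

Fix $\tau\in\{0,\frac12\}$ and let
$$S_n(x):=\sum_{j=0}^{n-1}\ee(j\tau)\,f(x+j\alpha).$$
The alternating sums, $\tau=\frac12$, are used only for Theorem~\ref{thm offdiag}. All the arithmetic in the paper is contained in the next lemma, whose proof occupies this section.

\begin{lemma}\label{key lemma}
\begin{enumerate}
\item If $d\geq2$ and $a$ has a non-degenerate zero, then for almost every $\alpha$,
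$$\norm{S_n}_1\geq n^{1/p_d-o(1)}\qquad\text{as }n\to\infty.$$
\item Let $2\leq p<\infty$. Assume that $p=2$, or that $d=1$, or else that $d\geq 2$, $p<p_d$ and all zeros of $a$ are non-degenerate. Then for almost every $\alpha$ there is $C<\infty$ such that
$$\norm{S_{2^j}}_p^p\leq C\,(j+1)^{2p}\,2^j\qquad\text{for all }j\geq0 .$$
\item If $d=2$, $Z$ is an oval and $\tau=0$, then for every non-resonant $\alpha$,
$$\limsup_{n\to\infty}n^{-1/4}\norm{S_n}_1>0 .$$
\end{enumerate}
\end{lemma}

The Fourier coefficients of $S_n$ are
\begin{equation}\label{multiplier}
\widehat{S_n}(k)=\hat f(k)\,\mathcal D_n(k\cdot\alpha+\tau),\qquad \mathcal D_n(t):=\sum_{j=0}^{n-1}\ee(jt).
\end{equation}
Since $|\mathcal D_n(t)|\geq 2n/\pi$ when $n\norm{t}\leq\frac12$, we have
\begin{equation}\label{one mode}
\norm{S_n}_1\geq\frac{2n}{\pi}\,|\hat f(k)|\qquad\text{whenever}\quad n\,\norm{k\cdot\alpha+\tau}\leq\frac12 .
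\end{equation}
We first compute $\hat f$.

\begin{proposition}\label{prop fourier}
Let $d\geq2$ and let $\chi\in C^\infty(\T^d)$ be such that all zeros of $a$ in its support are non-degenerate. Then, as $|k|\to\infty$,
$$\widehat{\chi f}(k)=-\frac12\,|k|^{-\frac{d+1}2}\sum_z\frac{\chi(z)}{|\kappa(z)|^{1/2}}\,e^{-i\pi\sigma(z)/4}\,\ee(-k\cdot z)+O\big(|k|^{-\frac{d+3}2}\big).$$
The sum runs over the points $z\in Z\cap\operatorname{supp}\chi$ at which $k$ is normal to $Z$, whose number is bounded in $k$. The integer $\sigma(z)$ is the signature of the Hessian at $z$ of the restriction of $x\mapsto k\cdot x$ to $Z$.
\end{proposition}

\begin{proof}
Away from $Z$ the function $f$ is smooth. Using a partition of unity and permuting the coordinates, we may thus assume that $\chi$ is supported in a small ball in which
$$a(x)=v(x)\,\big(x_d-\varphi(x')\big),\qquad x=(x',x_d),$$
where $v\neq0$, $\det\varphi''\neq0$ and $\nabla\varphi$ is injective. The smooth term $\chi\log|v|$ is negligible. Substitute $y=x_d-\varphi(x')$ and write $\tilde\chi(x',y)=\chi(x)$. We are left with
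\begin{equation}\label{osc}
\int\ee\big(-k'\cdot x'-k_d\,\varphi(x')\big)\,b(x',k_d)\,dx',
\end{equation}
where
$$b(x',t)=\int\tilde\chi(x',y)\,\log|y|\;\ee(-ty)\,dy .$$
The function $b$ and its derivatives in $x'$ are bounded. Away from the origin, the Fourier transform of the tempered distribution $\log|y|$ is $-1/(2|t|)$. Convolving it with the Fourier transform of $\tilde\chi(x',\cdot)$ gives
\begin{equation}\label{b expansion}
b(x',t)=-\frac{\tilde\chi(x',0)}{2|t|}+O(t^{-2})\qquad\text{as }|t|\to\infty,
\end{equation}
and the error term has the same bound after any number of derivatives in $x'$.

If $|k_d|\leq c|k|$ with $c$ small, the gradient of the phase in~\eqref{osc} has length at least $|k|/2$, and the integral decays faster than any power of $|k|$. In this case $k$ is nowhere normal to this piece of $Z$.

Otherwise $k'/k_d$ stays in a compact set and we apply the method of stationary phase~\cite[Section 7.7]{Ho} with large parameter $|k_d|$. There is at most one critical point $z'$. It is non-degenerate, and it is characterized by $k$ being normal to $Z$ at $z=(z',\varphi(z'))$. The error term in~\eqref{b expansion} contributes $O(|k|^{-2-\frac{d-1}2})$. Up to an error of the same order, the main term contributes
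$$-\frac{\chi(z)}{2}\,|k_d|^{-\frac{d+1}2}\,|\det\varphi''(z')|^{-\frac12}\,e^{-i\pi\sigma(z)/4}\,\ee(-k\cdot z).$$
To finish, put $\rho=(1+|\nabla\varphi(z')|^2)^{1/2}$ and note that $|k|=\rho\,|k_d|$ and $|\kappa(z)|=\rho^{-(d+1)}|\det\varphi''(z')|$.
\end{proof}

\begin{proposition}\label{prop many}
Assume that $d\geq 2$ and that $a$ has a non-degenerate zero. There is $c_0>0$ such that the sets
$$G_K:=\big\{k\in\Z^d\colon 0<|k|\leq K,\ |\hat f(k)|\geq c_0K^{-\frac{d+1}2}\big\}$$
satisfy $\#G_K\geq K^{d-\ep}$ for every $\ep>0$ and all large enough $K$.
\end{proposition}

\begin{proof}
We may assume $\ep<1$. Near a non-degenerate zero $z_0$ the Gauss map of $Z$ is a diffeomorphism. Take $\chi$ equal to $1$ near $z_0$ and with small support. For all $k$ in some open cone around the normal at $z_0$, the sum in Proposition~\ref{prop fourier} consists of a single term, with $\chi(z)=1$. Hence at least $cK^d$ vectors $k$ with $K/4\leq|k|\leq K/2$ satisfy
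$$|\widehat{\chi f}(k)|\geq cK^{-\frac{d+1}2}.$$

Now $\widehat{\chi f}(k)=\sum_l\hat\chi(l)\hat f(k-l)$, where $\hat f$ is bounded and $\hat\chi$ decays faster than any power. The terms with $|l|>K^{\ep/2d}$ are therefore negligible. If $c_0=c/(2\norm{\hat\chi}_{\ell^1})$, it follows that each of the above vectors lies within distance $K^{\ep/2d}$ of $G_K$. Thus $\#G_K\geq c'K^{d-\ep/2}$.
\end{proof}

The next step is the usual second moment argument of metric Diophantine approximation.

\begin{proposition}\label{prop resonance}
In the setting of Proposition~\ref{prop many}, fix $0<\ep<\frac13$. For almost every $\alpha$ and all large $K\in\{2^j\}_{j\geq 0}$ there is $k\in G_K$ with $\norm{k\cdot\alpha+\tau}\leq K^{-d+3\ep}$.
\end{proposition}

\begin{proof}
Put $\eta=K^{-d+3\ep}$, let $\alpha$ be uniformly distributed, and let $X$ count the $k\in G_K$ with $\norm{k\cdot\alpha+\tau}\leq\eta$. Each of these events has probability $2\eta$, so the mean of $X$ is at least $2K^{2\ep}$.

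If $k$ and $l$ are linearly independent, then $\alpha\mapsto(k\cdot\alpha,l\cdot\alpha)$ is a homomorphism onto $\T^2$, and the two events are independent. The number of pairs of parallel non-zero vectors of length at most $K$ is bounded by
$$\sum_{0<|m|\leq K}\big(2K/|m|\big)^2\leq CK^d\log K .$$
So the variance of $X$ is at most $C\eta K^d\log K=CK^{3\ep}\log K$. By Chebyshev's inequality, $X=0$ has probability at most $CK^{-\ep}\log K$. These bounds are summable over $K=2^j$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key lemma}]
(1) Given a large $n$, let $K$ be the least power of $2$ with $K^{d-3\ep}\geq2n$. Proposition~\ref{prop resonance} and~\eqref{one mode} give
$$\norm{S_n}_1\geq c\,nK^{-\frac{d+1}2}\geq c\,n^{1-\frac{d+1}{2(d-3\ep)}}.$$
As $\ep\to0$ along a sequence, the exponent tends to $\frac{d-1}{2d}=1/p_d$.

\smallskip

(2) We use the Hausdorff--Young inequality, as is done for lattice point discrepancies in~\cite{BCGT}. Let $q=p/(p-1)\in(1,2]$. In each of the three cases $\hat f\in\ell^q$. For $p=2$ this is Parseval's identity. For $d=1$, the function $f$ is a smooth function plus a finite combination of terms $\log|\sin\pi(x-z)|$, so $\hat f(k)=O(1/|k|)$. In the third case, Proposition~\ref{prop fourier} with $\chi=1$ gives $\hat f(k)=O(|k|^{-(d+1)/2})$, and $p<p_d$ is equivalent to $q\,(d+1)/2>d$.

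Since $|\mathcal D_n(t)|\leq\min\{n,1/(2\norm t)\}$, we have $\int_\T|\mathcal D_n|^q\leq Cn^{q-1}$. By~\eqref{multiplier} and $\hat f(0)=0$,
$$\int_{\T^d}\norm{\widehat{S_n}}_{\ell^q}^q\,d\alpha\leq Cn^{q-1}.$$
Consequently $\sum_j(j+1)^{-2}\,2^{-j(q-1)}\norm{\widehat{S_{2^j}}}_{\ell^q}^q$ is finite for almost every $\alpha$. For such $\alpha$,
$$\norm{S_{2^j}}_p^p\leq\norm{\widehat{S_{2^j}}}_{\ell^q}^p\leq C\big((j+1)^2\,2^{j(q-1)}\big)^{p/q}\leq C(j+1)^{2p}\,2^j ,$$
because $(q-1)p=q$.

\smallskip

(3) A single Fourier coefficient may be small through cancellation. As in lattice point problems (see for instance~\cite{PS}), we compare $k$ with $2k$.

A vector $k\neq0$ is normal to the oval at exactly two points $z_+$ and $z_-$, where $\sigma(z_\pm)=\pm1$. These points are the same for $k$ and $2k$. Let $w_\pm=|\kappa(z_\pm)|^{-1/2}$ and $\zeta=\ee(k\cdot(z_+-z_-))$. For $m=1,2$, the sum in Proposition~\ref{prop fourier}, with $\chi=1$ and $mk$ in place of $k$, has modulus
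$$|w_++i\,w_-\zeta^m|\geq w_-\,|\operatorname{Re}\zeta^m| .$$
Since $\operatorname{Re}\zeta^2=2(\operatorname{Re}\zeta)^2-1$, one of the numbers $|\operatorname{Re}\zeta|$ and $|\operatorname{Re}\zeta^2|$ is at least $\frac12$. Therefore
\begin{equation}\label{k or 2k}
\max\big\{|\hat f(k)|,|\hat f(2k)|\big\}\geq c\,|k|^{-3/2}\qquad\text{for all large }k .
\end{equation}

By Dirichlet's theorem there are infinitely many $k\in\Z^2$ with $\norm{k\cdot\alpha}\leq2|k|^{-2}$. For $n=\lfloor|k|^2/8\rfloor$, inequality~\eqref{one mode} applies to both $k$ and $2k$. Together with~\eqref{k or 2k} it gives $\norm{S_n}_1\geq c\,n|k|^{-3/2}\geq c\,n^{1/4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm typical}}

In this section and the next, $\tau=0$. It is convenient to use logarithmic coordinates:
$$F(u):=N(e^{-u}),\qquad\Lambda(u):=L(-e^{-u}).$$
Our first statement is a form of the Thouless formula. We include its proof because the cocycle is not invertible.

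\begin{proposition}\label{prop thouless}
We have $N(0)=0$, and for all $u>0$,
\begin{equation}\label{thouless}
\Lambda(u)=\int_\R\frac{F(t)}{1+e^{u-t}}\,dt\leq e^{-u/2}+\int_{u/2}^\infty F(t)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $E<0$. The entries of $A_E$ are non-negative, so by~\eqref{transfer} we have $P_n\geq1$ and $0\leq Q_n\leq P_n$. The second column of $A_E$ is bounded entrywise by a constant, depending on $E$, times the first. Hence $P_n\leq\norm{A_E^{(n)}}\leq C_EP_n$, and
$$0\leq L(E)=\lim_{n\to\infty}\frac1n\log P_n=\int\log(E'-E)\,dN(E').$$
Let $E\uparrow0$. By upper semicontinuity $L(E)\to L(0)=0$, so $\int\log E'\,dN(E')=0$ by monotone convergence. In particular $N(0)=0$. Subtracting,
$$\Lambda(u)=\int\log\big(1+e^{-u}/E'\big)\,dN(E').$$
For $E'=e^{-v}$ the integrand equals $\int_{-\infty}^v(1+e^{u-t})^{-1}dt$, and Fubini's theorem gives the identity in~\eqref{thouless}. For the inequality, bound the integrand there by $e^{t-u}$ when $t<u/2$ and by $F(t)$ otherwise.
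\end{proof}

Large ergodic sums force a large exponent.

\begin{proposition}\label{prop lower}
For all $n\geq1$ and $u>0$,
\begin{equation}\label{lower}
\Lambda(u)\geq\frac{\norm{S_n}_1-u}{n+1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $E=-e^{-u}$. By~\eqref{transfer}, $Q_1=e^{-u}$ and $Q_{j+1}\geq a_j^2\,Q_j$. Since $P_{n+1}\geq\max\{1,Q_{n+1}\}$, we get
$$\log P_{n+1}(x)\geq2\max\{S_n(x+\alpha),0\}-u .$$
As $S_n$ has mean zero, the right-hand side has integral $\norm{S_n}_1-u$. The upper left entry is supermultiplicative on matrices with non-negative entries, so
$$P_{m(n+1)}(x)\geq\prod_{i=0}^{m-1}P_{n+1}\big(x+i(n+1)\alpha\big).$$
Take logarithms, integrate, divide by $m(n+1)$ and let $m\to\infty$.
\end{proof}

Conversely, small eigenvalues occur only where the ergodic sums are large.

\begin{proposition}\label{prop upper}
Let $r\geq1$ be an integer and let $\Gamma>0$. For all $E<4^{-r}e^{-2\Gamma}$,
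\begin{equation}\label{upper}
N(E)\leq2^{-r}+\sum_{j=0}^{r-1}2^{-j}\,\Big|\Big\{x\in\T^d\colon|S_{2^j}(x)|>\frac{\Gamma}{2r}\Big\}\Big| .
\end{equation}
\end{proposition}

\begin{proof}
Let $n$ be a multiple of $2^r$, and let $x$ be such that no $a_i$ vanishes. We call the entry $-a_i$ of $D_n$ the $i$-th \emph{bond}. A dyadic interval $I=[l\,2^j,(l+1)2^j)\subset[0,n)$ with $j<r$ is \emph{bad} if
$$\Big|\sum_{i\in I}\log|a_i|\Big|>\frac{\Gamma}{2r}.$$
Replace by zero each bond whose index is a multiple of $2^r$ or the left endpoint of a bad interval. Let $m(x)$ be the number of deleted bonds and let $D'$ be the resulting matrix. The integral of $m(x)/n$ is at most the right-hand side of~\eqref{upper}.

The matrix $D'$ is block diagonal, with blocks of size at most $2^r$. Any interval of consecutive undeleted bonds is a disjoint union of at most $2r$ dyadic intervals of length less than $2^r$, and none of these is bad. The non-zero entries of the inverse of a block are the products $a_ia_{i+1}\cdots a_{i'-1}$ over such intervals, the empty product included. They are thus bounded by $e^\Gamma$, whence $\norm{(D')^{-1}}\leq2^re^\Gamma$.

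The matrices $D_n$ and $D'$ agree on a subspace of codimension at most $m(x)$. By the min-max principle, $D_n^*D_n$ has at most $m(x)$ eigenvalues smaller than $4^{-r}e^{-2\Gamma}$. Divide by $n$, integrate in $x$ and let $n\to\infty$, using Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop moments}
If $p$ and $\alpha$ satisfy the conclusion of Lemma~\ref{key lemma}(2), then $F(u)\leq u^{-p+o(1)}$ as $u\to\infty$.
\end{proposition}

\begin{proof}
Take $\Gamma=u/3$ and $r=\lceil p\log_2u\rceil$, so that $e^{-u}<4^{-r}e^{-2\Gamma}$ for large $u$. By~\eqref{upper} and Markov's inequality,
$$F(u)\leq u^{-p}+\Big(\frac{6r}u\Big)^p\,\sum_{j=0}^{r-1}2^{-j}\norm{S_{2^j}}_p^p\leq C\,r^{3p+1}\,u^{-p}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm typical}]
Write $p=p_d$ and fix $0<\ep<p-2$.

(a) Let $\alpha$ satisfy Lemma~\ref{key lemma}(1) and put $n=\lceil u^{p+\ep}\rceil$. For large $u$ we have $\norm{S_n}_1\geq2u$, so~\eqref{lower} gives
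\begin{equation}\label{Lambda lower}
\Lambda(u)\geq c\,u^{1-p-\ep}.
\end{equation}
This is the claimed bound on $L$. If $F(t)\leq Ct^{-\beta}$ for some $\beta>p$ and all large $t$, then~\eqref{thouless} gives $\Lambda(u)\leq Cu^{1-\beta}$. This contradicts~\eqref{Lambda lower} once $\ep<\beta-p$.

\smallskip

(b) Let $\alpha$ also satisfy Lemma~\ref{key lemma}(2) for a sequence of exponents increasing to $p$. By Proposition~\ref{prop moments},
\begin{equation}\label{F upper}
F(t)\leq t^{-p+\ep}\qquad\text{for large }t .
\end{equation}
By~\eqref{thouless} we get $\Lambda(u)\leq Cu^{1-p+\ep}$. With~\eqref{Lambda lower}, this proves the statement on $L$.

It remains to bound $F$ from below. Put $U=u^{1+3\ep}$. Since $F$ is non-increasing, \eqref{thouless}, \eqref{Lambda lower} and~\eqref{F upper} give
$$c\,u^{1-p-\ep}\leq\Lambda(2u)\leq e^{-u}+U\,F(u)+C\,U^{1-p+\ep}.$$
As $p-1-\ep>1$, the last term is $O(u^{1-p-2\ep})$. Hence $F(u)\geq c\,u^{-p-4\ep}$ for large $u$. Since $\ep$ is arbitrary, the proof is complete.
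\end{proof}

\section{Proof of Theorem~\ref{thm every}}

By Lemma~\ref{key lemma}(3) there is $c_1>0$ such that $\norm{S_n}_1\geq2c_1n^{1/4}$ for infinitely many $n$. For these $n$ and $u=c_1n^{1/4}$, inequality~\eqref{lower} gives
$$\Lambda(u)\geq\frac u{n+1}\geq c\,u^{-3}.$$
This is the first assertion. If the second were false, then $F(t)=o(t^{-4})$, and~\eqref{thouless} would give $\Lambda(u)=o(u^{-3})$, a contradiction. \qed

\begin{remark}
Replacing $a^2$ by $a^2+\delta$ in~\eqref{cocycle}, with $\delta>0$, gives invertible cocycles. For $E\leq0$ their exponents are at least $L(E)$, by monotonicity in the entries. By upper semicontinuity they tend to $L(E)$ as $\delta\downarrow0$. So for no frequency does a weak-H\"older estimate hold uniformly on the bounded family of invertible cocycles with $-1\leq E\leq0$ and $0<\delta\leq1$.
\end{remark}

\section{Proof of Theorem~\ref{thm offdiag}}

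In this section $\tau=\frac12$, and we redefine
$$F(u):=dN_J\big(\{E\colon E^2\leq e^{-u}\}\big),\qquad\Lambda(u):=\int\log\big(E^2+e^{-u}\big)\,dN_J(E).$$
We check that~\eqref{thouless} and~\eqref{lower} hold for these functions, and that~\eqref{upper} holds up to a factor $3$. Let $J_n$ be the truncation of~\eqref{offdiag} to the sites $1,\dots,n$.

For $s=e^{-u/2}<1$, the determinants $W_n=\det(s+iJ_n)$ satisfy
$$W_{n+1}=sW_n+a_n^2W_{n-1},\qquad W_0=1,\quad W_1=s,$$
and $\frac2n\int\log W_n\,dx\to\Lambda(u)$. By the recursion, $W_n$ is the sum over all matchings of the path $1,\dots,n$, with weight $a_i^2$ for each bond used and weight $s$ for each unmatched site. In particular it is supermultiplicative under concatenation of paths. Keeping only the matching made of all odd bonds, or the one made of all even bonds, we find
$$\log W_{n+1}(x)\geq-u+\sum_{i=1}^n\log|a_i|+|S_n(x+\alpha)| .$$
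Integration gives $\Lambda(u)\geq2(\norm{S_n}_1-u)/(n+1)$. Letting $n\to\infty$ shows that $\Lambda\geq0$, and~\eqref{lower} follows.

The recursion also shows that $\Lambda(u)/2$ is at most the LE of the cocycle $\left[\begin{smallmatrix}s&a^2\\1&0\end{smallmatrix}\right]$. At $s=0$ the second iterate of this cocycle is diagonal, with entries $a(x+\alpha)^2$ and $a(x)^2$, so its LE is zero. By upper semicontinuity, $\int\log E^2\,dN_J(E)=0$. Now~\eqref{thouless} follows as in Proposition~\ref{prop thouless}.

Finally, delete bonds from $J_n$ as in Proposition~\ref{prop upper}, with bad intervals defined by alternating sums. This is a perturbation of rank at most $2m(x)$, and it leaves at most $m(x)+1$ blocks. Remove one end site from each block of odd size. A block of even size is invertible, and the non-zero entries of its inverse have the form
$$\pm\frac{a_{i+1}\,a_{i+3}\cdots a_{i'-1}}{a_i\,a_{i+2}\cdots a_{i'}},$$
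where $[i,i']$ is an interval of undeleted bonds. These entries are bounded by $e^\Gamma$. By interlacing, $J_n$ has at most $3m(x)+1$ eigenvalues of modulus less than $2^{-r}e^{-\Gamma}$. Thus $F(u)$ is at most three times the right-hand side of~\eqref{upper} whenever $e^{-u}<4^{-r}e^{-2\Gamma}$.

The proofs of Proposition~\ref{prop moments} and Theorem~\ref{thm typical} used only Lemma~\ref{key lemma} and these three inequalities. Hence $F(u)=u^{-p_d+o(1)}$ for almost every $\alpha$. The measure $dN_J$ is even, since conjugation by $(-1)^n$ changes the sign of $J_x$, and it has no atom at $0$. Therefore $N_J(E)-N_J(0)=\frac12F(2|\log E|)$ for $0<E<1$. \qed

\section{Other hopping functions}

We return to the operator~\eqref{operator}. The next proposition shows that the singularity of Theorem~\ref{thm typical} disappears if either the zeros or the second frequency are removed. It also shows that, for typical frequencies, the power is never smaller than Dyson's.

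\begin{proposition}\label{prop other}
\begin{enumerate}
\item If $a$ has no zeros and $\alpha$ is Diophantine, then $N(E)\leq C\sqrt E$ for all $E>0$.
\item If $d=1$, then for almost every $\alpha$ the IDS is $\beta$-log-H\"older at $0$ for every $\beta$.
\item For any $d$ and $a$, and almost every $\alpha$, the IDS is $\beta$-log-H\"older at $0$ for every $\beta<2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) the function $f$ is analytic with mean zero. It is therefore a coboundary with continuous transfer function, and all its ergodic sums are bounded by some $\Gamma_0$. Deleting every $l$-th bond in the proof of Proposition~\ref{prop upper} gives $N(E)\leq1/l$ for $E<l^{-2}e^{-2\Gamma_0}$. Items (2) and (3) follow from Lemma~\ref{key lemma}(2) and Proposition~\ref{prop moments}.
\end{proof}

Our method needs a reducible cocycle with large ergodic sums along the diagonal. For a Diophantine frequency and analytic diagonal entries without zeros, the centered sums are bounded. This leaves the following question. Is there an analytic Schr\"odinger cocycle on $\T^2$, with a badly approximable frequency, whose IDS is not weak-H\"older at some energy?

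\end{document}
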